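\documentclass[number, 1p]{elsarticle}
\usepackage{amsmath, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newproof{pf}{Proof}

\begin{document}

\title{On the classification of $E_0$-semigroups induced by $CP$-flows over finite-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to cocycle conjugacy all $E_0$-semigroups induced by unital $CP$-flows over finite-dimensional Hilbert spaces, with no assumption on purity, rank or index. The complete invariant is a finite directed graph whose vertices carry germs of vector-valued functions, together with the index, and every value of the invariant occurs. In particular, we decide when two arbitrary boundary weight doubles $(\phi,\nu)$ and $(\phi',\nu')$ induce cocycle conjugate $E_0$-semigroups.
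\end{abstract}
\maketitle

\section{Introduction}

All Hilbert spaces in this paper are separable, and inner products are linear in the second variable. We are concerned with the following objects and equivalence relation.

\begin{defn}
An \emph{$E_0$-semigroup} is a weakly continuous semigroup $\{\alpha_t\}_{t\geq0}$ of unital $*$-endomorphisms of $B(H)$ with $\alpha_0$ the identity. Two $E_0$-semigroups $\alpha$ and $\beta$ are \emph{cocycle conjugate} if, after their algebras are identified by a $*$-isomorphism, $\beta_t=W_t\alpha_t(\cdot)W_t^*$ for a strongly continuous family of unitaries satisfying $W_{t+s}=W_t\alpha_t(W_s)$.
\end{defn}

An $E_0$-semigroup is \emph{spatial} if it has a unit, that is, an intertwining semigroup of operators. It then has an index $m$, and it is of type I$_m$ or II$_m$ according to whether or not its units generate its product system. Arveson classified the type I case by the index \cite{Arv}. Powers \cite{P1} showed that, up to cocycle conjugacy, every spatial $E_0$-semigroup is the minimal dilation of a $CP$-flow over some Hilbert space $K$, and he studied the case $K=\C$ in \cite{P2}.

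The problem of classifying these dilations when $\dim K<\infty$ was taken up by Jankowski \cite{J1}, who built $CP$-flows from \emph{boundary weight doubles} $(\phi,\nu)$. Here $\phi$ is a unital $q$-positive map on $M_n(\C)$ and $\nu$ is a normalized unbounded boundary weight over $L^2(0,\infty)$. Theorem 5.4 of \cite{J1} treats $q$-pure maps $\phi$ of rank one, with $\nu$ fixed and given by a single vector. It says that the cocycle conjugacy class determines $\phi$ up to a unitary change of basis, and conversely. The $q$-purity assumption was removed for rank one maps in \cite{J3}, and further cases appear in \cite{J2}. Jankowski, Markiewicz and Powers went beyond doubles in \cite{JMP1}, and in \cite{JMP2} they classified all the \emph{$q$-pure} $E_0$-semigroups that arise from finite-dimensional $K$. Each of these has index zero and comes from a boundary weight map with one-dimensional range. To our knowledge this is the most general earlier result.

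Our goal is to solve the problem for all unital $CP$-flows over finite-dimensional spaces. To each such flow we attach a \emph{diagram} (Definition \ref{diagram}). It consists of a Hilbert space $M$, whose dimension is the index, and a finite directed graph in which each vertex $k$ carries a function
$$f_k:(0,\infty)\to N_k\otimes R_k$$
that is not square integrable near $0$. This function matters only up to a scalar, unitaries on $N_k$ and $R_k$, and a square integrable error. Our main result, Theorem \ref{main}, states that two flows have cocycle conjugate dilations if and only if their diagrams are isomorphic, and that all nonempty diagrams occur. It also shows that each dilation is cocycle conjugate to the tensor product of an $E_0$-semigroup of index zero and one of type I. This last conclusion can fail when $\dim K=\infty$.

For doubles the invariant separates into two parts. In Theorem \ref{doubles} we show that $(\phi,\nu)$ and $(\phi',\nu')$ induce cocycle conjugate $E_0$-semigroups if and only if $\nu$ and $\nu'$ do so by themselves and two labelled graphs, computed from $\phi$ and $\phi'$ by linear algebra, are isomorphic. There is no restriction on $\phi,\phi',\nu$ or $\nu'$.

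The proof rests on a normal form for boundary weight maps (Theorem \ref{structure}), which resembles Feller's lateral conditions for Markov chains with finite boundary \cite{Fel}. Two of its ingredients come from earlier work. Passing to an idempotent limit and its Choi--Effros algebra is the method of boundary expectations of \cite{JMP1}, foreshadowed in \cite{J1,J2}. Writing a boundary weight map as $\psi^{-1}\theta$, with $\psi$ conditionally negative and $\theta$ central up to a square integrable error, is an idea of \cite{JMP2}, where it is used in index zero when that algebra is a factor. We allow an arbitrary center, whose summands may diverge at unrelated rates, and a nonzero normal spine. We then show that all the multiplicity spaces of the normal form are invariants, and that together with the functions $f_k$ they are complete.

\section{Background}

\subsection{Completely positive maps}\label{cp}

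We abbreviate ``completely positive'' to CP, write $\Phi'\leq\Phi$ if $\Phi-\Phi'$ is CP, and denote identity maps by $\iota$. A normal CP map $\Phi:B(X)\to B(X')$ has the form $\Phi(A)=T^*(A\otimes1)T$ for some $T:X'\to X\otimes D$. The \emph{support} of $T$ is the smallest closed subspace $D_0\subseteq D$ such that $T$ maps into $X\otimes D_0$. We call $T$ \emph{full} if $D_0=D$. We can always take $T$ full, and it is then unique up to a unitary on $D$. The CP maps below $\Phi$ are then the maps $T^*(A\otimes d)T$ with $0\leq d\leq1$ \cite{Arv69}.

When Hilbert spaces are split into two summands, $e_1$ and $e_2$ denote the corresponding projections in each of them. We say $\Phi$ is a \emph{Schur map} if $\Phi(e_mAe_n)=e_m\Phi(A)e_n$ for $m,n=1,2$. Its \emph{corner} is its restriction to the operators $e_1Ae_2$.

\begin{lem}\label{corner}
Let $\Phi(A)=T^*(A\otimes1)T$, where $T=T^1\oplus T^2$ and both $T^m:X'_m\to X_m\otimes D$ are full. If $0\leq\Phi'\leq\Phi$ and $\Phi'$ has the same corner as $\Phi$, then $\Phi'=\Phi$. If $D\neq0$, the corner of $\Phi$ is nonzero.
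\end{lem}

\begin{pf}
By fullness, if $T^{1*}(A\otimes d)T^2=0$ for all $A\in B(X_2,X_1)$, then $d=0$. Apply this to the operator $d$ representing $\Phi-\Phi'$, and to $d=1$. \qed
\end{pf}

Let $\dim K<\infty$ and let $P$ be an idempotent CP contraction of $B(K)$. By the Choi--Effros theorem \cite{CE}, there are a finite-dimensional $C^*$-algebra $\cA$ and CP contractions $j:\cA\to B(K)$ and $E:B(K)\to\cA$ such that
\begin{equation}\label{ce}
Ej=\iota,\qquad jE=P,\qquad j(ab)=P(j(a)j(b)).
\end{equation}
(For non-unital $P$, apply the unital case to $(B,\lambda)\mapsto(P(B)+\lambda(I-P(I)),\lambda)$ on $B(K)\oplus\C$.) Since $1=Ej(1)\leq E(I)\leq1$, we have $E(I)=1$ and $j(1)=P(I)$.

The first two identities in \eqref{ce} already determine $(\cA,j,E)$. Indeed, if $(\cA',j',E')$ also satisfies them, then $Ej'$ and $E'j$ are mutually inverse CP contractions. They are $*$-isomorphisms by the Schwarz inequality, and they identify the two triples.

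\subsection{Conditionally negative maps}

Let $\cA=\bigoplus_kB(C_k)$ be finite-dimensional, with central projections $z_k$. A map of the form $a\mapsto y^*a+ay$ with $y\in\cA$ is called \emph{trivial}. A map $\chi:\cA\to\cA$ is \emph{conditionally negative} if it is a trivial map minus a CP map \cite{Lin}. In that case $e^{-s\chi}$ is CP for $s\geq0$, by the Trotter product formula. For a family $Z$ of operators $Z_{ik}:C_k\to C_i\otimes D_{ik}$, put
$$\Phi_Z(a)=\bigoplus_k\sum_iZ_{ik}^*(a_i\otimes1)Z_{ik}.$$

The component $B(C_i)\to B(C_k)$ of any linear map $\chi$ can be written as $a\mapsto\sum_nT_n^*aT_n'$. It determines, and is determined by, the quadratic form
$$\hat\chi_{ik}(\ell)=\sum_n\overline{\ell(T_n)}\,\ell(T_n'),\qquad \ell\in B(C_k,C_i)^*.$$
Regarding $Z_{ik}$ as an element of $B(C_k,C_i)\otimes D_{ik}$, we see that the forms of $\Phi_Z$ are $\|\ell(Z_{ik})\|^2$. We call $\ell$ \emph{admissible} if $i\neq k$, or if $i=k$ and $\ell(1)=0$. We call $Z$ \emph{reduced} if the vectors $\ell(Z_{ik})$, with $\ell$ admissible, span $D_{ik}$ for all $i,k$.

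\begin{lem}\label{cneg}
A self-adjoint map $\chi$ is conditionally negative if and only if $\hat\chi_{ik}(\ell)\leq0$ for all $i,k$ and all admissible $\ell$. In that case there is a reduced $Z$ such that $\chi+\Phi_Z$ is trivial. For any such $Z$, the dimension of $D_{ik}$ is the rank $d_{ik}(\chi)$ of $\hat\chi_{ik}$ on admissible functionals.
\end{lem}

\begin{pf}
The forms of a trivial map vanish on admissible functionals. This gives necessity and the last assertion. For the rest, expand $\chi$ using bases of the spaces $B(C_k,C_i)$, chosen for $i=k$ to consist of $1$ and traceless operators. The terms involving the basis elements $1$ add up to a trivial map. The other coefficients form the matrices of the $\hat\chi_{ik}$ on admissible functionals, and factoring the negatives of these matrices gives $Z$. \qed
\end{pf}

In particular, a limit of conditionally negative maps is conditionally negative.

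\subsection{$CP$-flows and $q$-weight maps}

From now on $0<\dim K<\infty$, $H=L^2((0,\infty);K)$, and $U_t$ is the right shift on $H$. A \emph{$CP$-flow over $K$} is a continuous semigroup $\alpha$ of normal CP contractions of $B(H)$ with $\alpha_t(A)U_t=U_tA$. If $\alpha$ is unital, it has a minimal dilation to an $E_0$-semigroup $\alpha^d$, which is unique up to conjugacy \cite{Bhat}.

For $B\in B(K)$, let $\Lambda(B)$ be multiplication by $e^{-x}B$, and let $\Lambda^t(B)$ be multiplication by $1_{(0,t)}(x)e^{-x}B$, so that $\Lambda^\infty=\Lambda$. Write $A|_t=U_tU_t^*AU_tU_t^*$ and $\Phi|_t(A)=\Phi(A|_t)$.

A \emph{boundary weight map} is a map $\theta$ on $(I-\Lambda(I))^{1/2}B(H)(I-\Lambda(I))^{1/2}$ such that $A\mapsto\theta((I-\Lambda(I))^{1/2}A(I-\Lambda(I))^{1/2})$ is normal and CP. It is the pointwise limit of its truncations $\theta|_t$ as $t\to0$. Let $L^2_+(X)$ be the space of $X$-valued functions with $\int_0^\infty(1-e^{-x})\|f(x)\|^2dx<\infty$, and write $f\approx f'$ if $f-f'$ is square integrable. By Section \ref{cp}, a boundary weight map into $B(C)$, where $\dim C<\infty$, has the form
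$$\theta(A)=F^*(A\otimes1)F,\qquad F:C\to L^2_+(K\otimes R),$$
and a full $F$ is unique up to a unitary on $R$. If $A$ is multiplication by a positive function $A(x)$, we set $\theta(A)=\int F(x)^*(A(x)\otimes1)F(x)\,dx$ whenever this converges, and we extend by linearity.

A \emph{$q$-weight map over $K$} is a boundary weight map $\omega$ into $B(K)$ such that $\omega(I-\Lambda(I))\leq I$ and, for every $t>0$,
$$\pi_t=(\iota+\omega|_t\Lambda)^{-1}\omega|_t$$
exists and is a CP contraction. The maps $\pi_t$ form its \emph{generalized boundary representation}. We write $\omega'\leq_q\omega$ if $\pi_t'\leq\pi_t$ for all $t$. The next theorem collects results of Powers \cite{P1}, in the form given in \cite[Section 2]{JMP1} and \cite[Section 1]{JMP2}.

\begin{thm}\label{powers}
\begin{enumerate}
\item[(a)] $CP$-flows $\alpha$ over $K$ correspond bijectively to $q$-weight maps $\omega$ over $K$ through $\int_0^\infty e^{-t}\alpha_t\,dt=\Gamma+\Lambda\omega\Gamma$, where $\Gamma(A)=\int_0^\infty e^{-t}U_tAU_t^*dt$. The flow is unital if and only if $\omega(I-\Lambda(I))=I$, and we then call $\omega$ unital.
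\item[(b)] There is a normal CP map $\pi_0:B(H)\to B(K)$, the \emph{normal spine}, such that $\pi_s(A|_t)\to\pi_0(A|_t)$ as $s\to0$, for all $A$ and all $t>0$. If $\alpha$ is unital, the index of $\alpha^d$ is the rank of $\pi_0$ as a CP map.
\item[(c)] Let $\omega^1$ and $\omega^2$ be unital $q$-weight maps over $K_1$ and $K_2$. Suppose that some Schur $q$-weight map $\omega$ over $K_1\oplus K_2$, with diagonal blocks $\omega^1$ and $\omega^2$, is \emph{hyper maximal}: every Schur $q$-weight map $\omega'\leq_q\omega$ with the same corner as $\omega$ equals $\omega$. Then $\omega^1$ and $\omega^2$ induce cocycle conjugate $E_0$-semigroups. The converse holds in index zero.
\item[(d)] A bounded unital $q$-weight map over $\C$ induces an $E_0$-semigroup of type I.
\end{enumerate}
\end{thm}

\section{Boundary weight maps from diagrams}

We first define the invariant and the data from which we build $q$-weight maps.

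\begin{defn}\label{diagram}
A \emph{diagram} $G$ consists of
\begin{enumerate}
\item a Hilbert space $M$ and a finite set $\cV$ of vertices;
\item a finite-dimensional Hilbert space $D_{ik}$ for each $i,k\in\cV$;
\item for each $k\in\cV$, Hilbert spaces $N_k$ and $R_k$ with $\dim N_k<\infty$, and a function $f_k\in L^2_+(N_k\otimes R_k)$ which is not square integrable.
\end{enumerate}
It is \emph{nonempty} if $M\neq0$ or $\cV\neq\emptyset$. Two diagrams are \emph{isomorphic} if, after some bijective identification of their vertex sets, $\dim M=\dim M'$, $\dim D_{ik}=\dim D'_{ik}$ for all $i,k$, and for each $k$ there are $\lambda_k>0$ and unitaries $u_k:N_k\to N_k'$ and $w_k:R_k\to R_k'$ with
$$f_k'\approx\lambda_k(u_k\otimes w_k)f_k.$$
\end{defn}

We think of $\dim D_{ik}$ as the number of edges from $k$ to $i$.

\begin{defn}
A \emph{realization} of $G$ over $K$ consists of finite-dimensional spaces $C_k$, possibly zero, an element $Y$ of $\cA=\bigoplus_kB(C_k)$, and operators
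\begin{gather*}
S:K\to H\otimes M,\qquad V_i:K\to C_i\otimes N_i,\\
F_k:C_k\to L^2_+(K\otimes R_k),\qquad Z_{ik}:C_k\to C_i\otimes D_{ik},
\end{gather*}
subject to three conditions. The first is
\begin{enumerate}
\item[(R1)] $g_{ik}(x):=(V_i\otimes1)F_k(x)-\delta_{ik}\,1\otimes f_k(x)$ is square integrable in $x$.
\end{enumerate}
Put $\Phi_g^t=\int_0^te^{-x}\Phi_{g(x)}\,dx$, and define
\begin{align*}
\sigma(A)&=S^*(A\otimes1)S,& j(a)&=\textstyle\sum_iV_i^*(a_i\otimes1)V_i,\\
\theta(A)&=\textstyle\bigoplus_kF_k^*(A\otimes1)F_k,& \psi(a)&=Y^*a+aY-\Phi_Z(a)-\Phi_g^\infty(a).
\end{align*}
The other two conditions are
\begin{enumerate}
\item[(R2)] $\sigma(I)+j(1)\leq I$;
\item[(R3)] $\theta(I-\Lambda j(1))$ converges and is at most $\psi(1)$.
\end{enumerate}
The realization is \emph{minimal} if $S$, the $V_i$ and the $F_k$ are full and $Z$ is reduced.
\end{defn}

In a minimal realization every $C_k$ is nonzero, because $N_k\neq0$. For $0<t\leq\infty$, let $\psi_t=\psi+\theta|_t\Lambda j$, with $\psi_\infty=\psi$, and define $c_t,y_t\in\cA$ by
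$$c_t=\sum_kz_k\int_t^\infty e^{-x}\|f_k(x)\|^2dx,\qquad y_t=\bigoplus_k\int_t^\infty e^{-x}(1\otimes f_k(x))^*g_{kk}(x)\,dx.$$
Substituting (R1) into $\theta|_t\Lambda j$ gives
\begin{equation}\label{psit}
\psi_t(a)=c_ta+(Y+y_t)^*a+a(Y+y_t)-\Phi_Z(a)-\Phi_g^t(a),
\end{equation}
so $\psi_t$ is conditionally negative.

Let $q$ be the support projection of $\sigma(I)$. Since $\sigma(I)\leq I-j(1)$, condition (R3) shows that $\theta\Lambda^t$ is a well-defined CP map on $qB(K)q$, which tends to $0$ as $t\to0$. On $\cB=\cA\oplus qB(K)q$, define
$$J(a,b)=j(a)+b,\qquad\Psi_t(a,b)=\big(\psi_t(a)-\theta\Lambda^t(b),\ b-\sigma\Lambda^tJ(a,b)\big).$$
Put $\Psi=\Psi_\infty$, and let $\Theta=(\theta,\sigma)$, a boundary weight map into $\cB$.

\begin{prop}\label{build}
Each $\Psi_t$ has a CP inverse, and $\omega=J\Psi^{-1}\Theta$ is a $q$-weight map. It is unital if equality holds in (R2) and (R3). Its generalized boundary representation is $\pi_t=jp_t+\tau_t$, where $(p_t,\tau_t):B(H)\to\cB$ is the unique solution of
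\begin{equation}\label{system}
\psi_tp_t=\theta|_t+\theta\Lambda^t\tau_t,\qquad\tau_t=\sigma|_t+\sigma\Lambda^t(jp_t+\tau_t).
\end{equation}
The maps $p_t$ and $\tau_t$ are CP, with $p_t(I)\leq1$ and $\tau_t(I)\leq\sigma(I)$.
\end{prop}

\begin{pf}
The map $\Psi_t$ is conditionally negative on $\cB$, and $\Psi_t=\Psi+\Theta|_t\Lambda J$. The element $u=(1,\sigma(I))$ is invertible in $\cB$, and $J(u)\leq I$. By (R3),
\begin{equation}\label{lower}
\Psi_t(u)\geq\Theta(I-\Lambda^tJ(u)).
\end{equation}
The right side dominates both $\Theta(I-\Lambda(I))$ and $\Theta|_t(I)$.

We claim that $\Theta(I-\Lambda(I))$ is invertible in $\cB$. Its second component has the same kernel as $S$. Its first component has trivial kernel, since $F_k\xi=0$ makes $\xi\otimes f_k$ square integrable by (R1), forcing $\xi=0$.

Thus $\Psi_t(u)\geq\epsilon u$ for some $\epsilon>0$. As $e^{-s\Psi_t}$ is CP, differentiation in $s$ gives $e^{-s\Psi_t}(u)\leq e^{-\epsilon s}u$. Hence $\Psi_t^{-1}=\int_0^\infty e^{-s\Psi_t}ds$ exists and is CP.

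It follows that $\omega$ is a boundary weight map. By \eqref{lower}, $\omega(I-\Lambda(I))\leq J(u)\leq I$, with equality if equality holds in (R2) and (R3). The map $\iota+\omega|_t\Lambda=\iota+J\Psi^{-1}\Theta|_t\Lambda$ is invertible because $\iota+\Psi^{-1}\Theta|_t\Lambda J=\Psi^{-1}\Psi_t$ is, and
$$(\iota+\omega|_t\Lambda)J\Psi_t^{-1}\Theta|_t=J\Psi^{-1}\Psi_t\Psi_t^{-1}\Theta|_t=\omega|_t.$$
So $\pi_t=J\Psi_t^{-1}\Theta|_t$. Finally, \eqref{system} says that $\Psi_t(p_t,\tau_t)=\Theta|_t$, and $\Psi_t^{-1}\Theta|_t(I)\leq u$ by \eqref{lower}. \qed
\end{pf}

We call the data a realization \emph{of $\omega$}. Besides relabelling vertices and applying unitaries to the spaces of $G$, two changes leave $\omega$ fixed.
\begin{enumerate}
\item[(i)] We may multiply $f_k$, $F_k$ and $Z_{ik}$ by $\lambda_k>0$, and $z_kY$ by $\lambda_k^2$. This multiplies $\theta$, $\psi$ and $c_t$ by the central element $\sum_k\lambda_k^2z_k$.
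\item[(ii)] We may add a square integrable function to $f_k$, or an operator $1\otimes\zeta$ with $\zeta\in D_{kk}$ to $Z_{kk}$. This changes $\Phi_g^\infty$ or $\Phi_Z$ by a trivial map, and we adjust $Y$ so that $\psi$ is unchanged.
\end{enumerate}
Consequently, if $\omega$ has a minimal realization with diagram $G$, it has one with any diagram isomorphic to $G$.

The next lemma recovers a realization from the behavior of $\pi_t$ near $t=0$.

\begin{lem}\label{limits}
For any realization, the following hold as $t\to0$.
\begin{enumerate}
\item[(a)] $\tau_t\to\sigma$ in norm, and $\sigma$ is the normal spine of $\omega$.
\item[(b)] $c_tp_t|_s\to\theta|_s$ for each $s>0$, and $c_t(\iota-p_t\Lambda j)\to\psi$.
\item[(c)] Every limit point $P$ of $\pi_t\Lambda-\sigma\Lambda$ equals $jE$ for a limit point $E$ of $p_t\Lambda$. The map $E$ is a CP contraction, $Ej=\iota$, and $p_s=E\pi_s$ for all $s>0$.
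\end{enumerate}
\end{lem}

\begin{pf}
We have $c_t^{-1}\to0$, and $\|z_ky_t\|=O(\|z_kc_t\|^{1/2})$ by the Cauchy--Schwarz inequality. So \eqref{psit} gives $\psi_t(c_t^{-1}a)\to a$ for all $a$. Taking inverses, we obtain $c_t\psi_t^{-1}\to\iota$.

Since $\dim K<\infty$, we have $\sigma|_t\to\sigma$ and $\sigma\Lambda^t\to0$ in norm, so $\tau_t\to\sigma$. Also $\theta\Lambda^t\tau_t\to0$. For $t<s$, the first equation of \eqref{system} gives
$$\psi_tp_t|_s=\theta|_s+\theta\Lambda^t\tau_t|_s,\qquad\psi_t(\iota-p_t\Lambda j)=\psi-\theta\Lambda^t\tau_t\Lambda j.$$
Applying $c_t\psi_t^{-1}$ proves (b). In particular $p_t|_s\to0$, which completes (a), and $p_t\Lambda j\to\iota$.

For (c), pass to a subsequence along which $p_t\Lambda$ converges to some $E$. Then $P=jE$ and $Ej=\iota$. By (R2), $1+E\sigma(I)\leq E(I)\leq1$, so $E\sigma=0$. Hence $E\tau_s=0$ by \eqref{system}, and $E\pi_s=p_s$. \qed
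\end{pf}

\begin{prop}\label{unique}
Any two minimal realizations of the same $q$-weight map have isomorphic diagrams.
\end{prop}

\begin{pf}
Mark the second realization with primes. By Lemma \ref{limits}, $\sigma=\sigma'$, so $\dim M=\dim M'$. Choose a limit point $P$ as in part (c) of that lemma. By Section \ref{cp} we may identify $(\cA,j,E)$ with $(\cA',j',E')$, and then $p_t=p_t'$.

The elements $\psi(1)\geq\theta(I-\Lambda(I))$ and $\psi'(1)$ are invertible. So Lemma \ref{limits}(b) shows that $c_t'c_t^{-1}$ converges to a positive invertible central element. After the rescaling (i), we therefore have $\theta=\theta'$ and $\psi=\psi'$.

By uniqueness of full operators, $V_i'=(1\otimes u_i)V_i$ and $F_k'=(1\otimes w_k)F_k$ for unitaries $u_i$ and $w_k$. Condition (R1) then gives $f_k'\approx(u_k\otimes w_k)f_k$. For admissible $\ell$, formula \eqref{psit} yields
\begin{equation}\label{jumps}
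\|\ell(Z_{ik})\|^2=-\lim_{t\to0}\widehat{(\psi_t)}_{ik}(\ell).
\end{equation}
Since $\psi_t=\psi_t'$ and both $Z$ and $Z'$ are reduced, $\dim D_{ik}=\dim D'_{ik}$. \qed
\end{pf}

\begin{prop}\label{standard}
Every nonempty diagram $G$ is the diagram of a minimal realization of a unital $q$-weight map $\omega$. We can take $\omega=\omega^0\oplus\omega^1$ over $K_0\oplus\C$, with zero corner, where $\omega^0$ is unital and has a minimal realization whose diagram is $G$ with $M$ replaced by $0$, and $\omega^1$ is bounded, unital and of index $\dim M$. The first summand is omitted if $\cV=\emptyset$, and the second if $M=0$.
\end{prop}

\begin{pf}
Changing $f_k$ on $(1,\infty)$, we may assume that its support in $R_k$ is all of $R_k$. Choose nonzero spaces $C_k$ so large that a reduced family $Z$ exists. Let $K_0=\bigoplus_iC_i\otimes N_i$, let $V_i$ be the projection onto the $i$th summand, and let $F_k=1\otimes f_k$, so that $g=0$. Let $S$ vanish on $K_0$ and send $1\in\C$ to a unit vector of $L^2(0,\infty)\otimes M$ with support $M$, where $L^2(0,\infty)$ is the summand of $H$ corresponding to $\C$. Put $Y=\frac12(\theta(I-\Lambda(I))+\Phi_Z(1))$.

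This is a minimal realization with equality in (R2) and (R3). Since $\theta\Lambda\sigma=0$ and $\sigma\Lambda j=0$, its $q$-weight map is the direct sum of $\omega^0=j\psi^{-1}\theta$ and a scalar multiple $\omega^1$ of $\sigma$. \qed
\end{pf}

\section{The structure of $q$-weight maps}

We now show that the construction of the previous section is exhaustive. Non-unital maps must be included, since they arise as subordinates.

\begin{thm}\label{structure}
Every $q$-weight map $\omega$ over a finite-dimensional space has a minimal realization.
\end{thm}

\begin{pf}
Let $\sigma=\pi_0$. For $s<t$ we have $\omega|_t\Lambda=\omega|_s\Lambda-\omega|_s\Lambda^t$, so
$$(\iota+\omega|_s\Lambda)^{-1}(\iota+\omega|_t\Lambda)=\iota-\pi_s\Lambda^t.$$
Composing on the right with $\pi_t$ gives
\begin{equation}\label{renewal}
\pi_t=\pi_s|_t+\pi_s\Lambda^t\pi_t.
\end{equation}

\emph{Step 1: the algebra.} By \eqref{renewal}, $\pi_t\geq\pi_s|_t$, and hence $\pi_t\geq\sigma|_t$. Choose a sequence $s\to0$ along which $(\pi_s-\sigma|_s)\Lambda$ converges to a CP map $P$. All limits in $s$ below are taken along this sequence or a subsequence. For fixed $t$ we have $\pi_s\Lambda^t\to P+\sigma\Lambda^t$. From $\pi_s(\Lambda^t(I)+I|_t)\leq I$ we obtain $P(I)+\sigma(I)\leq I$.

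Define $X_t(A)=A|_t+\Lambda^t\pi_t(A)$ and $\tau_t=\sigma X_t$. Letting $s\to0$ in \eqref{renewal} gives
\begin{equation}\label{split}
\pi_t=P\pi_t+\tau_t,
\end{equation}
and $\tau_t\to\sigma$ in norm as $t\to0$. Evaluating \eqref{split} at $A|_r$ and letting $t\to0$ shows that $P\sigma=0$. Composing \eqref{split} with $\Lambda$ and letting $t\to0$ along our sequence then shows that $P^2=P$.

Let $\cA=\bigoplus_kB(C_k)$, $j$ and $E$ be as in \eqref{ce}, and put $p_t=E\pi_t$. Then (R2) holds, $E\sigma=0$, and $\pi_t=jp_t+\tau_t$. The second equation of \eqref{system} therefore holds, and
\begin{equation}\label{pfacts}
p_s\Lambda j\to\iota,\qquad p_s(A|_r)\to0\quad(r>0).
\end{equation}
If $\cA=0$, a full operator $S$ representing $\sigma$ is the desired realization. Assume $\cA\neq0$. Applying $E$ to \eqref{renewal} gives
\begin{equation}\label{before}
(\iota-p_s\Lambda^tj)p_t=p_s|_t+p_s\Lambda^t\sigma X_t.
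\end{equation}

\emph{Step 2: renormalization.} Since $p_s=p_s|_s$, we have $\|p_s\Lambda j\|\leq e^{-s}$, so $m_s=\iota-p_s\Lambda j$ is invertible. We normalize each central summand separately, setting
$$\mu_s=\sum_k\|z_km_s\|^{-1}z_k.$$
Along a subsequence, $\mu_sm_s$ converges to a map $\tilde\psi$ with $\|z_k\tilde\psi\|=1$ for every $k$. As $p_s(I)\leq1$,
\begin{equation}\label{bound}
\mu_sp_s(I-\Lambda j(1))\leq\mu_sm_s(1)\leq1.
\end{equation}
The operator $I-\Lambda j(1)$ dominates both $(1-e^{-t})I|_t$ and $\Lambda\sigma(I)$. Hence the CP maps $\mu_sp_s|_t$, for fixed $t$, and $\mu_sp_s\Lambda\sigma$ are bounded in $s$.

For $s<t$ we have $\mu_sp_s|_t=B_s\omega|_t$, where $B_s=\mu_sE(\iota+\omega|_s\Lambda)^{-1}$. By finite dimensionality, the range of $\omega|_t$ equals that of $\omega$ for small $t$. So the maps $B_s$ are bounded on the range of $\omega$, and along a subsequence they converge there to a map $B$. Then $\tilde\theta=B\omega$ is a boundary weight map into $\cA$, since $\tilde\theta|_t=\lim_s\mu_sp_s|_t$ is CP for every $t$. Likewise, we may assume that $\mu_sp_s\Lambda$ converges on the range of $\sigma$. We obtain normal CP maps
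$$\kappa_t=\lim_s\mu_sp_s\Lambda^t\sigma\qquad(0<t\leq\infty).$$
They satisfy $\kappa_t=\kappa_\infty-\tilde\theta|_t\Lambda\sigma$, so as $t\to0$ they decrease to a normal CP map $\kappa$, and $\kappa_t=\kappa+\tilde\theta\Lambda^t\sigma$.

The map $\tilde\psi_t=\tilde\psi+\tilde\theta|_t\Lambda j$ is the limit of $\mu_s(\iota-p_s\Lambda^tj)$, so it is conditionally negative. Multiplying \eqref{before} by $\mu_s$ and taking the limit gives
\begin{equation}\label{after}
\tilde\psi_tp_t=\tilde\theta|_t+\tilde\theta\Lambda^t\tau_t+\kappa X_t.
\end{equation}
Moreover $I-\Lambda j(1)\geq(I-\Lambda j(1))|_t+\Lambda^t\sigma(I)$, so \eqref{bound} implies
\begin{equation}\label{mass}
\tilde\theta(I-\Lambda j(1))+\kappa(I)\leq\tilde\psi(1).
\end{equation}

Now define $\theta=\tilde\theta+\kappa$ and $\psi=\tilde\psi-\kappa\Lambda j$. Then $\psi_t:=\psi+\theta|_t\Lambda j=\tilde\psi_t-\kappa\Lambda^tj$ is conditionally negative, and \eqref{mass} is (R3). Since $\kappa X_t=\kappa|_t+\kappa\Lambda^tjp_t+\kappa\Lambda^t\tau_t$, equation \eqref{after} is the first equation of \eqref{system}.

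\emph{Step 3: the operators.} Choose full operators $S$, $V_i$ and $F_k$ representing $\sigma$, $j$ and $\theta$. Let $f_k(x)\in N_k\otimes R_k$ be the result of applying the normalized trace of $B(C_k)$ to $(V_k\otimes1)F_k(x)$, and define $g_{ik}$ by the formula in (R1). For admissible $\ell$, Lemma \ref{cneg} applied to $\psi_t$ gives
\begin{equation}\label{energy}
\hat\psi_{ik}(\ell)+\int_t^\infty e^{-x}\|\ell(g_{ik}(x))\|^2dx\leq0\qquad(t>0).
\end{equation}
The trace annihilates $g_{kk}(x)$, and together with the admissible functionals it spans $B(C_k)^*$. Hence every $g_{ik}$ is square integrable near $0$. It is square integrable near $\infty$ because it lies in $L^2_+$, so (R1) holds. Letting $t\to0$ in \eqref{energy} shows that $\psi+\Phi_g^\infty$ is conditionally negative. Lemma \ref{cneg} now supplies $Y$ and a reduced $Z$.

It remains to show that no $f_k$ is square integrable. If $f_k$ were, then $z_k\psi_t$ would remain bounded as $t\to0$. By \eqref{system} and \eqref{pfacts},
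$$z_k\theta(A|_r)=\lim_s z_k\big(\psi_sp_s-\theta\Lambda^s\tau_s\big)(A|_r)=0.$$
So $z_k\theta=0$, and in particular $z_k\kappa=0$. Then \eqref{system} gives $z_k\psi p_s=0$. Composing with $\Lambda j$ and using \eqref{pfacts}, we get $z_k\psi=0$. Thus $z_k\tilde\psi=0$, contradicting $\|z_k\tilde\psi\|=1$.

We have constructed a minimal realization. Since $(p_t,\tau_t)$ solves \eqref{system}, its generalized boundary representation is $\pi_t$, and so it realizes $\omega$. \qed
\end{pf}

By Proposition \ref{unique}, the following definition makes sense up to isomorphism.

\begin{defn}
The \emph{diagram $G(\omega)$} of a $q$-weight map $\omega$ is the diagram of any minimal realization of $\omega$. For a $CP$-flow $\alpha$ with $q$-weight map $\omega$, we write $G(\alpha)=G(\omega)$.
\end{defn}

For unital $\alpha$, the diagram is nonempty, and $\dim M$ is the index of $\alpha^d$ by Lemma \ref{limits}(a) and Theorem \ref{powers}(b).

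\section{Comparison theory}

Two realizations of the same diagram, over $K_1$ and $K_2$, have a \emph{direct sum} over $K_1\oplus K_2$. It is obtained by setting $C_k=C_k^1\oplus C_k^2$ and taking all the operators block diagonal. The maps $\sigma,j,\theta,\psi,p_t$ and $\omega$ of the direct sum are Schur maps, whose diagonal blocks are the corresponding maps of the summands. We show that hyper maximal corners arise in this way from pairs of minimal realizations.

\begin{prop}\label{suff}
Unital $q$-weight maps $\omega^1$ and $\omega^2$ with isomorphic diagrams induce cocycle conjugate $E_0$-semigroups.
\end{prop}

\begin{pf}
Choose minimal realizations of $\omega^1$ and $\omega^2$ with the same diagram, and let $\omega$ be the $q$-weight map of their direct sum. By Theorem \ref{powers}(c), it suffices to show that $\omega$ is hyper maximal. Let $\omega'\leq_q\omega$ be a Schur $q$-weight map with the same corner, and mark a minimal realization of $\omega'$ with primes. Then $\pi_t'\leq\pi_t$, and these are Schur maps with the same corner.

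The same is true of the normal spines, so $\sigma'=\sigma$ by Lemma \ref{corner}. Choose a sequence $t\to0$ along which $\pi_t\Lambda-\sigma\Lambda\to P$ and $\pi_t'\Lambda-\sigma\Lambda\to P'$. Then $P'j\leq Pj=j$, with the same corner. Lemma \ref{corner}, applied on each $B(C_i)$, gives $P'j=j$. Hence $P'(I)\geq P'j(1)=j(1)=P(I)$. Since $P-P'$ is CP, it follows that $P'=P$.

By Lemma \ref{limits}(c) and Section \ref{cp}, we may identify $(\cA',j',E')$ with $(\cA,j,E)$. The map $E$ is a limit point of $p_t\Lambda$, so it is a Schur map. Thus $p_t'=E\pi_t'\leq p_t$, and these are Schur maps with the same corner.

For each $k$, the corner of $z_k\theta$ is nonzero by Lemma \ref{corner}. Evaluating the first limit of Lemma \ref{limits}(b) on this corner, we see that $c_t'c_t^{-1}$ converges to some central $\lambda\geq0$. The same limit then gives $\theta'\leq\lambda\theta$. As $z_k\theta'\neq0$ for all $k$, the element $\lambda$ is invertible, and we rescale so that $\lambda=1$. Now $\theta'\leq\theta$ with the same corner, so $\theta'=\theta$ by Lemma \ref{corner}.

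By the second limit of Lemma \ref{limits}(b), the map
$$\Delta:=\psi'-\psi=\lim_{t\to0}c_t(p_t-p_t')\Lambda j$$
is a CP Schur map with zero corner. Let $\Delta^1$ and $\Delta^2$ be its diagonal blocks. Since $\psi_t'=\psi_t+\Delta$ is conditionally negative for every $t$, formula \eqref{jumps} gives
\begin{equation}\label{delta}
\hat\Delta_{ik}(\ell)\leq\|\ell(Z_{ik})\|^2\qquad\text{for admissible }\ell.
\end{equation}
Let $\ell^1$ be any functional on $B(C_k^1,C_i^1)$. Choose a functional $\ell^2$ on $B(C_k^2,C_i^2)$, with $\ell^2(1)=-\ell^1(1)$ if $i=k$. Because $Z^2$ is reduced, we can add an admissible functional to $\ell^2$ so as to arrange $\ell^2(Z_{ik}^2)=-\ell^1(Z_{ik}^1)$. Then $\ell(T)=\ell^1(e_1Te_1)+\ell^2(e_2Te_2)$ is admissible and $\ell(Z_{ik})=0$. By \eqref{delta},
$$\hat\Delta^1_{ik}(\ell^1)+\hat\Delta^2_{ik}(\ell^2)=\hat\Delta_{ik}(\ell)\leq0.$$
Both terms on the left are nonnegative and $\ell^1$ was arbitrary, so $\Delta^1=0$. By symmetry $\Delta^2=0$. Therefore $\psi'=\psi$, and $\omega'=\omega$. \qed
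\end{pf}

\begin{prop}\label{nec}
If unital $q$-weight maps $\omega^1$ and $\omega^2$ of index zero induce cocycle conjugate $E_0$-semigroups, then their diagrams are isomorphic.
\end{prop}

\begin{pf}
Let $\omega$ be a hyper maximal Schur $q$-weight map with diagonal blocks $\omega^1$ and $\omega^2$, and take a minimal realization of $\omega$. The normal spine of $\omega$ is a CP Schur map with zero diagonal blocks, so $\sigma=0$. By symmetry, it suffices to prove that $G(\omega^1)$ is isomorphic to $G(\omega)$.

\emph{Step 1: the realization is a direct sum.} Take $P=jE$ as in Lemma \ref{limits}(c). It is a Schur map. For $\epsilon_m=E(e_m)$, we have $j(\epsilon_m)=P(e_m)=e_mj(1)$, so \eqref{ce} gives
$$j(\epsilon_ma)=P(e_mj(1)j(a))=e_mj(a).$$
Hence $\epsilon_1$ and $\epsilon_2$ are complementary projections in $\cA$. We rename them $e_1$ and $e_2$, and write $C_k=C_k^1\oplus C_k^2$ accordingly. Then $j$, $E$ and $p_t$ are Schur maps, and so are $\theta$ and $\psi$ by Lemma \ref{limits}(b).

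The identities $e_nj(e_m)e_n=0$ and $e_n\theta|_t(e_m)e_n=0$ for $m\neq n$ show that $V_i$ and $F_k$ are block diagonal. So $g$ is block diagonal, and $\chi(a)=Y^*a+aY-\Phi_Z(a)$ is a Schur map. For $m\neq n$, the identity $e_n\chi(e_m)e_n=0$ shows that $Z$ is block diagonal, and then $e_m\chi(e_m)e_n=0$ shows that $Y$ is. Thus our realization is the direct sum of realizations of $\omega^1$ and $\omega^2$, which we do not yet know to be minimal.

We will use the following comparison principle. Suppose another realization has the same algebra $\cA$ and satisfies
\begin{equation}\label{compare}
\sigma'=0,\qquad j'\leq j,\qquad\theta'\leq\theta,\qquad\psi_t'\geq\psi_t\quad(t>0).
\end{equation}
By Proposition \ref{build}, $\psi_t^{-1}$ and $(\psi_t')^{-1}$ are CP. Therefore so is their difference $\psi_t^{-1}(\psi_t'-\psi_t)(\psi_t')^{-1}$. Since $\pi_t=j\psi_t^{-1}\theta|_t$, and similarly for $\pi'_t$, we get $\omega'\leq_q\omega$. If in addition $j',\theta',\psi'$ are Schur maps with the same corners as $j,\theta,\psi$, then $\omega'=\omega$ by hyper maximality.

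\emph{Step 2: every $C_k^1$ is nonzero.} Suppose $C_k^1=0$. Replace $Y$ by $Y+z_k/2$, so that $\psi'(a)=\psi(a)+z_ka$. This gives a realization satisfying \eqref{compare}, and no corner has changed. So $\omega'=\omega$. Since $j$ is injective, $p_t'=p_t$, and Lemma \ref{limits}(b) gives $\psi'=\psi$. This is impossible, as $z_k\neq0$.

\emph{Step 3: compression.} Let $n_i$ and $r_k$ be the projections onto the supports of $V_i^1$ and $F_k^1$. Let $d_{ik}$ be the projection onto the span of the vectors $\ell(Z_{ik}^1)$ with $\ell$ admissible. Since $C_k^1\neq0$, condition (R1) for the first summand shows that $(n_k\otimes r_k)f_k\approx f_k$. Using the changes (ii), we may assume that
$$(n_k\otimes r_k)f_k=f_k,\qquad(1\otimes d_{ik})Z_{ik}^1=Z_{ik}^1.$$
For the second identity, we subtract $1\otimes\zeta$ from $Z_{kk}$, where $\zeta$ is the normalized trace of $Z^1_{kk}$.

Let $G'$ be the diagram with spaces $n_iN_i$, $r_kR_k$, $d_{ik}D_{ik}$ and the same functions $f_k$. Put
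$$V_i'=(1\otimes n_i)V_i,\quad F_k'=(1\otimes r_k)F_k,\quad Z_{ik}'=(1\otimes d_{ik})Z_{ik},\quad Y'=Y.$$
Then $g_{ik}'=(1\otimes n_i\otimes r_k)g_{ik}$, and (R1) and (R2) hold. Because $((1-n_k)\otimes r_k)f_k=0$, we have
\begin{align*}
\theta'\Lambda(j(1)-j'(1))&=\bigoplus_k\sum_i\int_0^\infty e^{-x}g_{ik}^*\big(1\otimes(1-n_i)\otimes r_k\big)g_{ik}\,dx\\
&\leq\Phi_g^\infty(1)-\Phi_{g'}^\infty(1)\leq\psi'(1)-\psi(1).
\end{align*}
Adding $\theta'(I-\Lambda j(1))\leq\theta(I-\Lambda j(1))\leq\psi(1)$ gives (R3). So the primed data form a realization of $G'$.

The elements $c_t$ and $y_t$ are unchanged. By \eqref{psit}, $\psi_t'-\psi_t=(\Phi_Z-\Phi_{Z'})+(\Phi_g^t-\Phi_{g'}^t)$ is CP, so \eqref{compare} holds. The projections $n_i,r_k,d_{ik}$ fix the operators of the first summand, so no corner has changed. Therefore $\omega'=\omega$.

By the choice of the projections, the first summand of the primed realization is a minimal realization of $\omega^1$. Hence the whole primed realization is a minimal realization of $\omega$. Both $G(\omega^1)$ and $G(\omega)$ are therefore isomorphic to $G'$. \qed
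\end{pf}

\section{The classification theorem}

To pass from index zero to arbitrary index we use product systems. The following facts can be found in \cite{Arv}. Two $E_0$-semigroups are cocycle conjugate if and only if their product systems are isomorphic. The type I system of index $m$ is the Fock system $\cF^m$, with $\cF^0$ the trivial system, and its automorphisms act transitively on its normalized units. Every unit of a tensor product is a tensor product of units.

We also need the following result \cite{Sk2} (see also \cite{BLMS,BM}). Let $\alpha^0$ and $\alpha^1$ be unital $CP$-flows with product systems $\cE$ and $\cF$, and let $u$ and $v$ be the normalized units given by the shifts. Their \emph{Powers sum} is the $CP$-flow with diagonal blocks $\alpha^0,\alpha^1$ and corner $A\mapsto U_tAU_t^*$. Its product system is the subsystem of $\cE\otimes\cF$ generated by $\cE\otimes v$ and $u\otimes\cF$.

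Part (a) of the next lemma is known (see \cite{Sk1}). We include it because the same argument proves (b).

\begin{lem}\label{tensor}
Let $\cE$ and $\cE'$ be product systems of index zero with normalized units $u$ and $u'$, and let $v$ be a normalized unit of $\cF^m$.
\begin{enumerate}
\item[(a)] $\cE\otimes v$ and $u\otimes\cF^m$ generate $\cE\otimes\cF^m$.
\item[(b)] If $\cE\otimes\cF^m\cong\cE'\otimes\cF^{m'}$, then $m=m'$ and $\cE\cong\cE'$.
\end{enumerate}
\end{lem}

\begin{pf}
We may take $v$ to be the vacuum. Fix $t>0$ and factor $\cE_t$ and $\cF_t^m$ into $n$ pieces of length $t/n$. Let $a_k$ project the $k$th factor of $\cE_t$ onto $u_{t/n}^\perp$, and let $b_k$ project the $k$th factor of $\cF^m_t$ onto $v_{t/n}^\perp$. We claim that the projections $Q_n=\prod_k(1-a_k\otimes b_k)$ tend strongly to $1$.

For $x\in\cE_t$ and an exponential vector $y$, we have
$$\|(1-Q_n)(x\otimes y)\|^2\leq\max_k\|a_kx\|^2\sum_k\|b_ky\|^2.$$
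The sum is bounded by the expectation of the number operator in $y$. To estimate the maximum, represent $\cE$ as the intertwining spaces of an $E_0$-semigroup $\gamma$, and fix a unit vector $\xi$. Then $\|a_kx\|=\|\gamma_s(I-u_hu_h^*)x\xi\|$, with $h=t/n$ and $s=(k-1)h$. This expression is continuous in $s$ and decreases to $0$ as $h\downarrow0$. By Dini's theorem it does so uniformly for $s\in[0,t]$, which proves the claim. The range of $Q_n$ lies in the subsystem generated by $\cE\otimes v$ and $u\otimes\cF^m$, so (a) follows.

For (b), an isomorphism $\Phi$ must carry the subsystem $u\otimes\cF^m$ generated by the units onto $u'\otimes\cF^{m'}$. So $m=m'$, and after composing with an automorphism of $\cF^m$ we may assume that $\Phi(u\otimes v)=u'\otimes v$. Then $\Phi$ intertwines $(1-a_k)\otimes b_k$ with $(1-a_k')\otimes b_k$. For $w=\Phi(x\otimes v_t)$, it follows that $(a_k'\otimes b_k)w=(1\otimes b_k)w$ for all $k$. Hence
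$$Q_n'w=\prod_k(1-1\otimes b_k)w\in\cE_t'\otimes v_t.$$
Letting $n\to\infty$ shows that $\Phi(\cE\otimes v)\subseteq\cE'\otimes v$. The same argument applies to $\Phi^{-1}$, so $\cE\cong\cE'$. \qed
\end{pf}

We can now prove our main result.

\begin{thm}\label{main}
Let $\alpha$ and $\beta$ be unital $CP$-flows over finite-dimensional Hilbert spaces, not necessarily of the same dimension.
\begin{enumerate}
\item[(a)] $\alpha^d$ and $\beta^d$ are cocycle conjugate if and only if $G(\alpha)$ and $G(\beta)$ are isomorphic.
\item[(b)] Every nonempty diagram is the diagram of such a flow.
\item[(c)] Let $m=\dim M$ in $G(\alpha)$. If $G(\alpha)$ has no vertices, then $\alpha^d$ is of type I$_m$. Otherwise $\alpha^d$ is of type II$_m$, and its product system is $\cE\otimes\cF^m$, where $\cE$ is the type II$_0$ product system of a flow whose diagram is $G(\alpha)$ with $M$ replaced by $0$.
\end{enumerate}
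\end{thm}

\begin{pf}
Part (b) is Proposition \ref{standard}, and the backward direction of (a) is Proposition \ref{suff}.

For (c), Proposition \ref{suff} allows us to assume that the $q$-weight map of $\alpha$ is the map $\omega^0\oplus\omega^1$ of Proposition \ref{standard}. By Theorem \ref{powers}(d), the product system of $\omega^1$ is $\cF^m$. The product system $\cE$ of $\omega^0$ has index zero. It is not trivial, because a unital flow satisfies $\alpha_t(I)\neq U_tU_t^*$, so it is of type II$_0$. If both summands are present, Theorem \ref{powers}(a) identifies $\alpha$ with the Powers sum of their flows. Lemma \ref{tensor}(a) now gives (c).

Finally, suppose $\alpha^d$ and $\beta^d$ are cocycle conjugate. Write their product systems as $\cE\otimes\cF^m$ and $\cE'\otimes\cF^{m'}$ as in (c), taking the first factor to be trivial when there are no vertices. By Lemma \ref{tensor}(b), $m=m'$ and $\cE\cong\cE'$. Either both diagrams have no vertices, or Proposition \ref{nec} shows that they become isomorphic when $M$ and $M'$ are replaced by $0$. In both cases $G(\alpha)$ and $G(\beta)$ are isomorphic. \qed
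\end{pf}

{\bf Remark:} By (c), the automorphisms of the product system of $\alpha^d$ act transitively on its normalized units. Tsirelson \cite{Ts} constructed a spatial product system without this property. It comes from a $CP$-flow by \cite{P1}, but it cannot come from one over a finite-dimensional space. So the tensor decomposition in (c) does not extend to infinite-dimensional $K$.

\section{$E_0$-semigroups obtained from boundary weight doubles}

We return to the setting of \cite{J1}. A map $\phi$ on $M_n(\C)$ is \emph{$q$-positive} if it has no negative eigenvalues and $\phi(\iota+t\phi)^{-1}$ is CP for all $t\geq0$. Let $\phi$ be unital and $q$-positive, and let $\nu$ be an unbounded positive boundary weight over $L^2(0,\infty)$ with $\nu(I-\Lambda(1))=1$. The double $(\phi,\nu)$ defines the unital $q$-weight map $\phi\Omega_\nu$ over $\C^n$, where $\Omega_\nu$ applies $\nu$ to each matrix entry.

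Write $\nu(A)=(h,(A\otimes1)h)$, where $h\in L^2_+(R_\nu)$ is full. Then $h$ is not square integrable. We write $\nu\sim\nu'$ if $h'\approx\lambda wh$ for some $\lambda>0$ and some unitary $w:R_\nu\to R_{\nu'}$. By Theorem \ref{main} with $K=\C$, this means that $\nu$ and $\nu'$ induce cocycle conjugate $E_0$-semigroups in the sense of \cite{P2}.

The limit $L=\lim_{t\to\infty}t\phi(\iota+t\phi)^{-1}$ is a unital CP idempotent with the same range and kernel as $\phi$, and $L\phi=\phi L=\phi$ \cite[Section 3]{J2}. Factor $L=jE$ as in \eqref{ce}, with $\cA=\bigoplus_kB(C_k)$. Then $\phi=j\chi^{-1}E$ for a unital invertible map $\chi$ on $\cA$. The maps $(\iota+\chi/t)^{-1}=E\,t\phi(\iota+t\phi)^{-1}j$ are CP, so $\chi=\lim_{t\to\infty} t(\iota-(\iota+\chi/t)^{-1})$ is conditionally negative.

Represent $j$ by full operators $V_i:\C^n\to C_i\otimes N_i$, and represent $E$ by full operators $W_k:C_k\to\C^n\otimes R_k^0$. Since $Ej=\iota$, there are unit vectors $\xi_k\in N_k\otimes R_k^0$ with
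$$(V_i\otimes1)W_k=\delta_{ik}\,1\otimes\xi_k.$$
Let $\rho_k$ be the state $b\mapsto(\xi_k,(b\otimes1)\xi_k)$ of $B(N_k)$. As $\sum_iV_i^*V_i=I$, we have $W_k=(V_k^*\otimes1)(1\otimes\xi_k)$. So $\xi_k$ has support $R_k^0$, and it is the minimal purification of $\rho_k$.

\begin{defn}
The \emph{graph of $\phi$} has one vertex for each summand $B(C_k)$ of $\cA$, and $d_{ik}(\chi)$ edges from $k$ to $i$. The vertex $k$ is labelled by the list of all $\dim N_k$ eigenvalues of the density matrix of $\rho_k$, zeros included.
\end{defn}

\begin{thm}\label{doubles}
Two boundary weight doubles $(\phi,\nu)$ and $(\phi',\nu')$ induce cocycle conjugate $E_0$-semigroups if and only if $\nu\sim\nu'$ and the labelled graphs of $\phi$ and $\phi'$ are isomorphic.
\end{thm}

\begin{pf}
Take $M=0$, $R_k=R_k^0\otimes R_\nu$, $F_k=W_k\otimes h$ and $f_k=\xi_k\otimes h$, and obtain $Y$ and a reduced $Z$ from $\chi$ by Lemma \ref{cneg}. Then $g=0$, $\theta=E\Omega_\nu$ and $\psi=\chi$, so this is a minimal realization of $\phi\Omega_\nu$. The backward direction follows from Theorem \ref{main} and the uniqueness of minimal purifications.

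For the forward direction, Theorem \ref{main} matches the vertices and the edge multiplicities. At each vertex it gives
$$\xi'\otimes h'\approx\lambda(u\otimes w)(\xi\otimes h).$$
For a function $f$ and $b\in B(N')$, consider the ratio $\int_t^\infty(f,(b\otimes1)f)\,dx\big/\int_t^\infty\|f\|^2dx$. For the two sides above it equals $\rho'(b)$ and $\rho(u^*bu)$, respectively. The denominators tend to infinity as $t\to0$, and the two sides differ by a square integrable function, so these numbers are equal. The labels therefore agree.

It remains to prove that $\nu\sim\nu'$. Fix a vertex, and absorb $\lambda$ into $h$. By uniqueness of purifications we may assume that $u=1$ and $\xi'=\xi$. The Schmidt decomposition of $\xi$ then shows that
$$w(y\otimes h)\approx y\otimes h'\qquad(y\in R^0).$$
Let $T:R_\nu\to R_{\nu'}$ be a diagonal entry of $w$ with respect to an orthonormal basis of $R^0$. Then $Th\approx h'$ and $T^*h'\approx h$, so
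$$(1-|T|)h=(1+|T|)^{-1}(1-T^*T)h\approx0.$$
The partial isometry $v$ in the polar decomposition of $T$ thus satisfies $vh\approx h'$ and $v^*h'\approx h$. In particular $(1-v^*v)h\approx0$. If $\dim\ker v=\dim\ker v^*$, any unitary extension of $v$ shows that $\nu\sim\nu'$.

Suppose these dimensions differ. Since $\dim R^0<\infty$, the operator $1\otimes v$ is not Fredholm of index zero, so $X=1-w^*(1\otimes v)$ is not compact. Also $X(y\otimes h)\approx0$ for all $y\in R^0$. Hence some matrix entry $X_0$ of $X$ is noncompact and satisfies $X_0h\approx0$. For small $\epsilon>0$, the spectral projection $p$ of $|X_0|$ for $[\epsilon,\infty)$ has infinite rank. It is a left multiple of $X_0$, so $ph\approx0$.

Any unitary $R_\nu\to R_\nu\oplus\ell^2$ which is the identity on $(1-p)R_\nu$ now carries $h$ to $h\oplus0$, up to a square integrable error. By symmetry the same can be done for $h'$. Finally, $v\oplus0:R_\nu\oplus\ell^2\to R_{\nu'}\oplus\ell^2$ has infinite-dimensional kernel and cokernel. It extends to a unitary carrying $h\oplus0$ to $h'\oplus0$, up to a square integrable error. Composing these three unitaries gives $\nu\sim\nu'$. \qed
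\end{pf}

The two cases studied in \cite{J1} now take the following form.

\begin{cor}
Let $(\phi,\nu)$ and $(\phi',\nu')$ be boundary weight doubles, with $\phi$ acting on $M_n(\C)$ and $\phi'$ on $M_{n'}(\C)$.
\begin{enumerate}
\item[(a)] If $\phi=\rho(\cdot)I$ and $\phi'=\rho'(\cdot)I$, the induced $E_0$-semigroups are cocycle conjugate if and only if $n=n'$, the states $\rho$ and $\rho'$ are unitarily equivalent, and $\nu\sim\nu'$.
\item[(b)] If $\phi$ and $\phi'$ are invertible, the induced $E_0$-semigroups are cocycle conjugate if and only if $d_{11}(\phi^{-1})=d_{11}((\phi')^{-1})$ and $\nu\sim\nu'$.
\end{enumerate}
\end{cor}

\begin{pf}
In (a) we have $\cA=\C$ and $N_1=\C^n$, so the graph is one vertex, labelled by the eigenvalues of $\rho$, with no edges. In (b) we have $L=\iota$ and $N_1=\C$, so the graph is one vertex, labelled $(1)$, with $d_{11}(\phi^{-1})$ loops. \qed
\end{pf}

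Part (a) contains Theorem 5.4 of \cite{J1} and its extension in \cite{J3}. The case $d_{11}=0$ of part (b) contains Theorem 6.12 of \cite{J1}.

In conclusion, we note that a map of higher rank can give the same $E_0$-semigroup as a rank one map on a larger algebra. Write $A\in M_4(\C)$ in $2\times2$ blocks, and let $\phi(A)=A_{11}\oplus\frac12\mathrm{tr}(A_{11})I_2$. This map is a unital CP idempotent, so it is $q$-positive. Here $\cA=M_2(\C)$, $\chi=\iota$, $\dim N_1=5$ and $\dim R_1^0=1$. For every $\nu$, the double $(\phi,\nu)$ thus induces the same cocycle conjugacy class as $(\rho(\cdot)I,\nu)$, where $\rho$ is a pure state of $M_5(\C)$.

\end{document}
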